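# The range of validity of Jeans' theorem in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract**

Static spherically symmetric solutions of the Einstein-Vlasov system are studied without any ansatz for the distribution function. It is shown that if $2m/r\le 1/3$ then the distribution function depends only on the energy and angular momentum of the particles. The constant is optimal: for any larger bound there are smooth solutions with a regular centre whose distribution function takes arbitrarily many values at the same energy and angular momentum. The optimal bound on the central redshift is $\sqrt{3/2}-1$. Finally, an isotropic solution is constructed whose effective potential has more than one well. This answers a question of Günther, Rein and Straub.

## 1. Introduction

The first of the problems listed in Rendall's survey [1] asks for an analogue of Jeans' theorem in general relativity. The purpose of this paper is to prove such an analogue with the best possible constant.

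In Newtonian theory the distribution function $f$ of a static spherically symmetric collisionless system is a function of the particle energy $E$ and the squared angular momentum $L$. This was proved by Batt, Faltenbacher and Horst [2], and it shows that nothing is lost by making the ansatz $f=\phi(E,L)$. In general relativity the unrestricted statement is false. Rein [3] gave counterexamples containing a black hole, and Schaeffer [4] gave counterexamples with a regular centre, using a highly compact inner shell. The reason is that the effective potential for radial motion can have several wells, which can be filled independently (see also [5]).

The best positive result known to me is due to Günther, Rein and Straub [6, Lemma 3.2]. They consider solutions which are already assumed to be isotropic, $f=\Phi(E)$, and show that there is only one well if $2m/r\le1/3$, where $m$ is the mass function and $r$ the area radius. This single-well structure is a hypothesis of their stability theory. They ask whether all isotropic solutions have it, and report numerical evidence in favour. The question is also discussed in the review [7].

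Three things are proved here.

1) The bound $2m/r\le1/3$ implies the single-well structure and Jeans' theorem for every static spherically symmetric solution of finite mass. Neither isotropy nor compact support is assumed. The result applies to any exterior region, and hence also to matter around a black hole.

2) Under any weaker bound on $2m/r$ Jeans' theorem fails, and there is not even a bound on the number of wells.

3) There are isotropic solutions without the single-well structure.

Section 2 fixes the notation. The three results are proved in sections 3, 4 and 5, and section 6 describes what remains open.

## 2. The equations

The particles have unit mass and $G=c=1$. The metric is
$$ds^2=-e^{2\mu(r)}dt^2+e^{2\lambda(r)}dr^2+r^2d\Omega^2,\qquad e^{-2\lambda}=1-2m/r .$$
Let $q$ be the radial momentum of a particle in an orthonormal frame, and put
$$\gamma=\sqrt{1+q^2+L/r^2},\qquad E=e^\mu\gamma,\qquad \Psi_L(r)=e^{\mu(r)}\sqrt{1+L/r^2}.$$
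A particle can only be at radii where the effective potential satisfies $\Psi_L\le E$. The energy density and the radial and tangential pressures of $f(r,q,L)$ are
$$(\rho,\,p,\,p_T)=\frac{\pi}{r^2}\int_0^\infty\!\!\int_{-\infty}^\infty\Big(\gamma,\ \frac{q^2}{\gamma},\ \frac{L}{2r^2\gamma}\Big)f\,dq\,dL. \tag{1}$$
The Vlasov equation says that $f$ is constant along the characteristics
$$\dot r=e^{-\lambda}\partial_qE,\qquad \dot q=-e^{-\lambda}\partial_rE,\qquad \dot L=0 .$$
The Einstein equations are equivalent to
$$m'=4\pi r^2\rho,\qquad \mu'=\frac{m+4\pi r^3p}{r(r-2m)}, \tag{2}$$
$$p'=-(\rho+p)\mu'+2(p_T-p)/r. \tag{3}$$
If $f$ is $C^1$ and has bounded support in momentum then (3) follows from the Vlasov equation. For these standard facts see [3,8].

By a *solution on* $r>r_0$, where $r_0\ge0$, is meant a solution of these equations with the following properties:

- $f$ is continuous and non-negative;
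- $\rho$ and $p_T$ are continuous and $p$ is $C^1$;
- $0\le 2m<r$, and the total mass $M=\lim_{r\to\infty}m$ is finite.

It follows from (1) that $p_T\ge0$ and $0\le p\le\rho$, with $p<\rho$ wherever $\rho>0$. From (2),
$$(\mu+\lambda)'=4\pi re^{2\lambda}(\rho+p). \tag{4}$$
Hence the non-decreasing function $\mu$ has a finite limit at infinity, which is normalized to be zero. Adding a constant to $\mu$ only rescales $E$, and other normalizations will be used while solutions are being constructed. If the centre is regular, the central redshift is $z=e^{-\mu(0)}-1$.

It is convenient to use the dimensionless quantities
$$x=\frac{2m}{r},\quad u=8\pi r^2\rho,\quad y=8\pi r^2p,\quad y_T=8\pi r^2p_T,\quad w=r\mu'=\frac{x+y}{2(1-x)}.$$
Equations (2) and (3) give $rx'=u-x$ and $ry'=2y_T-w(u+y)$. Hence
$$2(1-x)\,rw'=(1+w)u+2y_T-x-w(2x+y). \tag{5}$$
The effective potential satisfies
$$r(\log\Psi_L)'=w-\frac{L}{r^2+L}. \tag{6}$$

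## 3. Solutions for which Jeans' theorem holds

In the Schwarzschild solution circular orbits are stable for $r>6M$. Lemma 3.2 of [6] carries this threshold over to isotropic matter. The identity (7) below shows that isotropy is not needed.

**Theorem 1** *Consider a solution on $r>r_0$ which satisfies $2m/r\le1/3$ there. For each $L>0$ the function $\Psi_L$ has at most one critical point in $(r_0,\infty)$, and this is a non-degenerate minimum. Moreover there is a function $\phi$ such that $f=\phi(E,L)$ for $r>r_0$.*

**Proof** Adding $4w(1-w)(1-x)$ to (5) and using $x+y=2w(1-x)$ gives
$$2(1-x)\big[rw'+2w(1-w)\big]=(1+w)(u-y)+2y_T+2(1-w)y+2w(1-3x). \tag{7}$$
Let $h$ denote the right hand side of (6). At a zero of $h$ we have $w=L/(r^2+L)\in(0,1)$ and
$$rh'=rw'+2w(1-w).$$
At such a point all four terms on the right of (7) are non-negative. If they all vanished then $u=0$ and $x=1/3$. This would give $rx'=-1/3$, and so $x>1/3$ at slightly smaller radii, contrary to the hypothesis. Thus $h'>0$ at every zero of $h$. It follows that $h$ has at most one zero, which proves the first statement.

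Next it is shown that $f=0$ for $E\ge1$. Suppose that $f$ is positive at a point with $E\ge1$ and $r=r_1$. Increasing $|q|$ and $L$ slightly and using continuity, we find a compact rectangle $Q$ in the $(E,L)$-plane with area $|Q|>0$ such that:

- $E>1$, $L>0$ and $E>\Psi_L(r_1)$ on $Q$;
- for one of the two signs of $q$, we have $f\ge k>0$ at $r=r_1$ whenever $(E,L)\in Q$.

Since $\Psi_L$ has no local maximum and tends to $1$, the inequality $\Psi_L<E$ holds for all $r\ge r_1$. The corresponding characteristics therefore extend to infinity, and the bound $f\ge k$ holds along them. At fixed $r$ and $L$ we have $|\partial E/\partial q|\le1$, so (1) gives $\rho\ge\pi k|Q|/r^2$ for $r\ge r_1$. This contradicts $M<\infty$.

Now fix $E<1$ and $L>0$. If the set $\{r>r_0:\Psi_L\le E\}$ is empty or a single point there is nothing to prove. Otherwise it is an interval with a finite right endpoint $r_+$, and $\Psi_L<E$ in its interior. Over the interior, the level set of $(E,L)$ consists of two arcs of characteristics, one with $q>0$ and one with $q<0$. The function $f$ is constant on each arc, and both arcs have $(r,q)=(r_+,0)$ as an endpoint. By continuity $f$ is constant on the whole level set.

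Finally, take two points $(r_i,q_i,0)$, $i=1,2$, with the same energy $E$. Let $L_n\downarrow0$ and
$$E_n=\max\{E,\Psi_{L_n}(r_1),\Psi_{L_n}(r_2)\}.$$
Then $E_n\to E$, and the given points are limits of points with $r=r_i$ and constants of motion $(E_n,L_n)$. Hence $f$ has the same value at both. $\square$

**Corollary** *(i) Every solution is of the form $f=\phi(E,L)$ in the region $r>6M$.*

*(ii) A solution with a regular centre is of this form for all $r>0$ if $\sup 2m/r\le1/3$. In particular this is so if $z\le\sqrt{3/2}-1$.*

**Proof** Only the last statement needs an argument. By (4), $\lambda(r)\le-\mu(r)\le-\mu(0)$. Hence $1-2m/r\ge(1+z)^{-2}\ge2/3$. $\square$

For a shell of matter around a black hole, Theorem 1 can be applied with $r_0$ the inner radius of the shell.

## 4. Solutions with many potential wells

This section shows that neither constant in part (ii) of the corollary can be increased.

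**Theorem 2** *Let $n$ be a positive integer and $\epsilon>0$. There is a smooth solution with a regular centre and compactly supported $f$, satisfying*
$$\sup 2m/r<\tfrac13+\epsilon,\qquad z<\sqrt{3/2}-1+\epsilon,$$
*in which $f$ takes $n$ different positive values at points having the same $E$ and $L$.*

The solutions are built outwards from the centre, as in [3,4]. A *block* consists of a compact interval $I\subset(0,\infty)$ and a smooth function $\phi(E,L)\ge0$ which vanishes unless $E\le E_1$ and $L\in J$. Here $E_1$ is a constant and $J\subset(0,\infty)$ is compact. The block is *confined* by $\mu$ if $\Psi_L>E_1$ at both ends of $I$ for all $L\in J$. This condition is preserved under uniformly small changes of $\mu$.

Given finitely many blocks, put $f=\sum_i\phi_i(E,L)\,1_{I_i}(r)$. Then (1) and (2) become ordinary differential equations for $(m,\mu)$, smooth except at the endpoints of the intervals. They are solved with $m=\mu=0$ near $r=0$.

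Suppose that the solution reaches the last endpoint with $2m<r$ and confines every block. Each term of $f$ then vanishes near the ends of its interval. Hence $f$ is smooth, has compact support and satisfies the Vlasov equation. Continuing with the Schwarzschild metric gives a smooth solution with a flat centre.

The first step is to produce thin shells with a prescribed jump in $2m/r$. The limiting objects are the shells of Evans [9]. Related limits have been studied by Andréasson [10] as $2m/r\to8/9$, by Gleiser and Ramirez [11] for distributional $f$, and by Gundlach [12] for massless particles. What is needed here is a statement for smooth $f$ and moderate $2m/r$. Write $c=\sqrt{1-x}$.

**Lemma 1** *Let $b>0$, $1\ge c_->c_+>0$ and $c_+c_->1/3$. Suppose that data for $(m,\mu)$ are given at $r=b$, depending on $\delta>0$, with $c\to c_-$ as $\delta\to0$. Then there is a constant $s_1>0$ and, for small $\delta$, a block on $[b,be^{s_1\delta}]$ with the following properties. The solution with the given data exists on this interval and confines the block. The variation of $\mu$ there is $O(\delta)$, and $c\to c_+$ at the right endpoint.*

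**Proof** Define $\beta\in(0,1)$, $L_b$, $\gamma_b$ and $E_b$ by
$$1+2\beta=\frac1{c_+c_-},\quad \frac{L_b}{b^2+L_b}=\beta,\quad \gamma_b=\sqrt{1+L_b/b^2},\quad E_b=e^{-\delta}\Psi_{L_b}(b).$$
Let $\chi$ be smooth and non-decreasing, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Let $\eta\ge0$ be smooth with support in $[-1,1]$ and integral one. Put
$$\phi(E,L)=\delta^{-7/2}\,\chi\big(\delta^{-1}\log(E_b/E)\big)\,\eta\big(\delta^{-2}(L-L_b)\big).$$
Introduce new variables by
$$r=be^{\delta s},\qquad \zeta=\delta^{-1}\log\big(E_b/\Psi_{L_b}(r)\big),\qquad q=\delta^{1/2}\xi,\qquad L=L_b+\delta^2l .$$
The argument of $\chi$ becomes
$$\zeta-\frac1{2\delta}\log\Big(1+\frac{\delta\xi^2+\delta^2l/r^2}{1+L_b/r^2}\Big).$$
This extends smoothly to $\delta=0$, where it equals $\zeta-\xi^2/(2\gamma_b^2)$. For bounded $(s,\zeta)$ and small $\delta$ only a bounded set of $(\xi,l)$ contributes to (1). Thus $\delta u$ and $y$ are smooth functions of $(s,\zeta,\delta)$. Their values at $\delta=0$ are, respectively,
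$$U(\zeta)=8\pi^2\gamma_b\int\chi\Big(\zeta-\frac{\xi^2}{2\gamma_b^2}\Big)d\xi,\qquad Y(\zeta)=\frac{8\pi^2}{\gamma_b}\int\xi^2\chi\Big(\zeta-\frac{\xi^2}{2\gamma_b^2}\Big)d\xi .$$
Both functions are non-decreasing and are positive exactly when $\zeta>0$. An integration by parts gives $Y'=U$.

By (2) and (6) the field equations are
$$\frac{dx}{ds}=\delta u-\delta x,\qquad \frac{d\zeta}{ds}=\frac{L_b}{r^2+L_b}-\frac{x+y}{2(1-x)},\qquad \zeta(0)=-1 .$$
For $\delta=0$ they reduce to
$$\frac{dx}{ds}=U(\zeta),\qquad \frac{d\zeta}{ds}=\beta-\frac{x+Y(\zeta)}{2(1-x)},\qquad c(0)=c_- .$$
Using $Y'=U$, differentiation shows that $(1+Y)/c+(1+2\beta)c$ is constant for this system. Evaluating the constant at $s=0$ gives
$$Y=\frac{(c_--c)(c-c_+)}{c_+c_-},\qquad \frac{d\zeta}{ds}=\frac{2c-c_+-c_-}{2c\,c_+c_-}. \tag{8}$$
Hence $c$ is non-increasing and stays in $[c_+,c_-]$, and the solution exists for all $s\ge0$.

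As long as $c=c_-$ the function $\zeta$ increases at a constant rate. It therefore becomes positive, and $c$ drops below $c_-$. If the limit of $c$ were larger than $c_+$ then $Y$, and with it $U$, would be bounded away from zero for large $s$. This is impossible, since $x$ is bounded. Thus $c\to c_+$, and by (8) $\zeta\to-\infty$. Let $s_1>0$ be such that $\zeta(s_1)=-1$. There $Y=0$ and so $c=c_+$.

By continuous dependence, the solution for small $\delta$ exists on $[0,s_1]$ and converges uniformly to the one just described. In particular $\zeta<-1/2$ at both ends. Replacing $L_b$ by any $L$ with $|L-L_b|\le\delta^2$ changes $\log\Psi_L$ by only $O(\delta^2)$, so the block is confined. Since $w$ is bounded, the variation of $\mu$ is $O(\delta)$. $\square$

**Proof of Theorem 2** First a piecewise Schwarzschild metric with $n$ wells is constructed. Write $\Psi$ for $\Psi_L$ with $L=1/3$. By (6), in a vacuum region $\Psi'$ has the sign of $m-m_*(r)$, where
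$$m_*(r)=\frac{r}{3(r^2+1)} .$$
The function $m_*$ is strictly increasing on $(0,1]$, and $m_*(1)=1/6$. Choose
$$\tfrac12<b_0<a_0<a_1<\dots<a_n<1 .$$
For $j=1,\dots,n$ let $b_j\in(a_{j-1},a_j)$, and put $b_{n+1}=\infty$. Define $m=0$ for $r<b_0$ and $m=m_*(a_j)$ on $(b_j,b_{j+1})$, $0\le j\le n$. Let $\mu$ be continuous with $\mu(0)=0$ and $\mu'=m/(r(r-2m))$.

For $1\le j\le n$ the potential $\Psi$ is strictly decreasing on $(a_{j-1},b_j)$ and strictly increasing on $(b_j,a_j)$. The difference $\log\Psi(a_j)-\log\Psi(a_{j-1})$ depends continuously on $b_j$ and not on the other $b_i$. It is positive for $b_j=a_{j-1}$ and negative for $b_j=a_j$, so $b_j$ can be chosen to make it zero. There are then numbers $E_*$ and $E_1$ with
$$\max_{1\le j\le n}\Psi(b_j)<E_*<E_1<\Psi(a_0)=\dots=\Psi(a_n).$$
Choose points $r_j\in(a_{j-1},b_j)$ and a compact neighbourhood $J$ of $1/3$ such that
$$\Psi(r_j)<E_*\quad(1\le j\le n),\qquad \Psi_L(a_j)>E_1\quad(0\le j\le n,\ L\in J). \tag{9}$$
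Since $m=0$ for $r<b_0$ and $m<1/6$ everywhere, this metric satisfies
$$\frac{2M}{b_0}<\frac1{3b_0},\qquad e^{\mu(\infty)-\mu(0)}<\Big(1-\frac1{3b_0}\Big)^{-1/2}. \tag{10}$$

At each jump $c_\pm^2>1-1/(3b_0)>1/3$. Lemma 1 can therefore be applied successively at $b_0,\dots,b_n$, with vacuum in between. This gives smooth solutions for which $\mu$ converges uniformly to the function above as $\delta\to0$, and the total mass converges to $m_*(a_n)$. Fix $\delta$ so small that (9) and (10) hold and no $r_j$ lies in a shell.

Let $\psi(E,L)\ge0$ be smooth, with $\psi(E_*,1/3)=1$, and zero unless $E\le E_1$ and $L\in J$. For $j=1,\dots,n$ add the block with interval $[a_{j-1},a_j]$ and function $j\kappa\psi$. The solution of (2) depends continuously on $\kappa$. Hence for small $\kappa>0$ the shells remain confined and (9) and (10) still hold. By (9) the new blocks are also confined.

The result is a smooth solution. At $r=r_j$ there is a point of phase space with $(E,L)=(E_*,1/3)$, and at that point $f=j\kappa$. Since $\sup2m/r\le2M/b_0$, the required bounds follow from (10) if $b_0$ is close enough to $1$. $\square$

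The same proof works if the flat interior is replaced by a Schwarzschild black hole of mass less than $m_*(a_0)$. It gives $2m/r<1/3+\epsilon$ for $r>b_0$. The constant in Theorem 1 is thus also optimal for shells around a black hole.

## 5. Isotropic solutions

An isotropic solution satisfies the conclusion of Jeans' theorem by definition. The question raised in [6, section 3.1.1] is whether its effective potentials have a single well, so that each occupied orbit is determined by $E$ and $L$.

**Theorem 3** *There is a smooth solution with a regular centre and compact support, of the form $f=\Phi(E)$, with the following properties. The function $\Phi$ is positive exactly when $E$ is less than a cut-off energy $E_0$. For some $L>0$ and $E_*<E_0$ the set $\{r:\Psi_L(r)\le E_*\}$ is disconnected. This solution is a limit of smooth solutions with a regular centre for which Jeans' theorem fails.*

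The main step is to find an isotropic body whose radius is less than $6M$. For $f=\Phi(E)$ we have $p_T=p$ and
$$\rho=4\pi\int_1^\infty\Phi(e^\mu\gamma)\gamma^2\sqrt{\gamma^2-1}\,d\gamma,\qquad p=\frac{4\pi}3\int_1^\infty\Phi(e^\mu\gamma)(\gamma^2-1)^{3/2}d\gamma. \tag{11}$$
Consider first the limiting case where $4\pi\Phi$ is the Dirac measure at $E=1$. Then $\rho=p=0$ for $\mu\ge0$, while for $\mu<0$
$$\rho=\Gamma^3v,\qquad p=\tfrac13\Gamma v^3,\qquad \Gamma=e^{-\mu},\quad v=\sqrt{\Gamma^2-1}. \tag{12}$$
Given $\mu(0)<0$, equations (2) have a unique regular solution near $r=0$, obtained by a contraction mapping argument [8,13].

**Lemma 2** *The solution of (2) and (12) with $e^{-\mu(0)}=7/5$ reaches $\mu=0$ at a finite radius $R$. Its mass $M=m(R)$ satisfies $1/3<2M/R\le2/3$.*

**Proof** Let $[0,R)$ be the maximal interval on which $\mu<0$ and $x<1$. There $\mu$ is strictly increasing and can be used as the independent variable. Put
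$$v_0=v(0)=\sqrt{24/25},\qquad \tau=v/v_0,\qquad X=\frac{m}{4\pi r^3}.$$
Since $\rho$ is decreasing, $X\ge\rho/3$, with equality at the centre. Equations (2) and (5) give
$$\frac{dX}{d\mu}=\frac{\rho-3X}{w},\qquad \frac{dw}{d\mu}=\frac{(\rho+p)(1+w)+2p}{X+p}-1-2w,\qquad \frac{d\lambda}{d\mu}=\frac{\rho-X}{X+p}. \tag{13}$$
These will be used to bound $w$ from above, then $X$ from above, and then $\lambda$ from below.

Inserting $X\ge\rho/3$ in the second equation gives
$$\frac{dw}{d\mu}\le2+\frac{\rho-3p}{\rho+3p}\,w=2+\frac{w}{1+2v^2}.$$
On the other hand $dv/d\mu=-\Gamma^2/v$, so that
$$\frac{d(1-\tau)}{d\mu}=2+\frac{(1-\tau)^2+1/24}{\tau}\ge2+\frac{1-\tau}{\sqrt6\,\tau}\ge2+\frac{1-\tau}{1+2v^2}.$$
The last step uses $1+2v^2\ge2\sqrt2\,v_0\tau\ge\sqrt6\,\tau$. Both $w$ and $1-\tau$ vanish at the centre, and therefore
$$w\le1-\tau. \tag{14}$$

In particular $w<1$ and so $x<2/3$. It follows that $\mu\to0$ as $r\to R$. If $R$ is finite this holds by maximality. If $R$ is infinite, a negative limit of $\mu$ would keep $\rho$ away from zero, contradicting $x<2/3$.

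Let $K=X/\Gamma^3$. By (13) and (14),
$$\frac{dK}{d\mu}=\frac{v-3K(1-w)}{w}\le\frac{\tau\,(v_0-3K)}{w}.$$
Thus $K$ decreases whenever it exceeds its central value $v_0/3$. It follows that $X\le v_0\Gamma^3/3$ everywhere.

The expression for $d\lambda/d\mu$ in (13) is a decreasing function of $X$. Hence
$$\liminf_{r\to R}\lambda\ \ge\ \int_0^{v_0}\frac{v(3v-v_0)}{v_0(1+v^2)+v^3}\,dv=\int_0^1\frac{g}{D}\,d\tau,$$
where $g=\tau(3\tau-1)$ and $D=25/24+\tau^2+\tau^3$.

On $[0,1/3]$ we have $g\le0$ and $\int g=-1/54$. This interval therefore contributes at least $-4/225$. On $[1/3,1]$ we have $g\ge0$ and $\int g=14/27$. Moreover $\int_0^1g\,(\tau^2+\tau^3)\,d\tau=13/20$, and $\tau^2+\tau^3\le4/27$ on $[0,1/3]$. Thus
$$\int_{1/3}^1gD\,d\tau\le\frac{25}{24}\cdot\frac{14}{27}+\frac{13}{20}+\frac1{54}\cdot\frac4{27}<\frac65 .$$
The Cauchy-Schwarz inequality on $[1/3,1]$ now gives
$$\int_0^1\frac gD\,d\tau>\frac56\Big(\frac{14}{27}\Big)^2-\frac4{225}>0.206>\frac12\log\frac32 .$$

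Consequently $\liminf_{r\to R}x>1/3$, and so $r\mu'>1/4$ near $R$. Since $\mu$ is bounded, $R$ is finite. $\square$

**Proof of Theorem 3** Continue the solution of Lemma 2 by the Schwarzschild metric, and put $E_\infty=e^{\mu(\infty)}$. Choose $r_-$ with $\max\{R,4M\}<r_-<6M$, and let $L=Mr_-^2/(r_--3M)$.

For $r>R$ the derivative $\Psi_L'$ has the sign of $Mr^2-Lr+3LM$. The roots of this polynomial are $r_-$ and $r_+=3Mr_-/(r_--3M)>6M$. Thus $\Psi_L$ increases on $(R,r_-)$ and decreases on $(r_-,r_+)$. Since $r_->4M$,
$$\frac{\Psi_L(r_-)^2}{E_\infty^2}=\frac{(r_--2M)^2}{r_-(r_--3M)}<1 .$$
Hence $E_*$ and $E_0$ can be chosen with
$$1<\max\{\Psi_L(R),\Psi_L(r_+)\}<E_*<\Psi_L(r_-)<E_0<E_\infty. \tag{15}$$

The Dirac measure is now smoothed and a light halo is added. With $\chi$ and $\eta$ as in Lemma 1, put
$$\Phi_\delta(E)=\frac1{4\pi\delta}\,\eta\Big(\frac{E-1}\delta\Big)+\delta\,\chi(E_0-E).$$
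As $\delta\to0$ the functions $\rho(\mu)$ and $p(\mu)$ given by (11) converge to (12). The convergence is uniform for $\mu\ge\mu(0)$, and holds in $C^1$ near $\mu(0)$. The contraction argument at the centre is therefore uniform in $\delta$, and the solutions with the same value of $\mu(0)$ converge on some interval $[0,r_1]$.

For $r\ge r_1$ write (2) in the form
$$\frac{dr}{d\mu}=\frac{r(r-2m)}{m+4\pi r^3p(\mu)},\qquad \frac{dm}{d\mu}=4\pi r^2\rho(\mu)\,\frac{dr}{d\mu}.$$
The right hand sides are continuous in $\mu$ and smooth in $(r,m)$, and they converge locally uniformly. So the solutions converge uniformly on compact intervals of $\mu$ below $\log E_\infty$.

For small $\delta$, therefore, the solution reaches $\mu=\log E_0$ at a finite radius $r_2$, beyond which it is vacuum, and (15) remains true. The set $\{\Psi_L\le E_*\}$ contains $R$ and $r_+$ but not $r_-$, and so it is disconnected.

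For the last statement, note that $\Psi_L>E_*$ at both $r_-$ and $r_2$. Add a block on $[r_-,r_2]$ with function $\kappa\psi$, where $\psi\ge0$ is smooth, equal to one at $(E_*,L)$ and supported close to that point. The solution is unchanged for $r\le r_-$ and depends continuously on $\kappa$ for larger $r$. For small $\kappa>0$ it confines the block and still has compact support. At points with constants of motion $(E_*,L)$ the distribution function equals $\Phi_\delta(E_*)$ when $r=R$, and $\Phi_\delta(E_*)+\kappa$ when $r=r_+$. $\square$

The class considered in [6] requires $\Phi$ to behave like $(E_0-E)^k$ at the cut-off, with $0\le k<3/2$. To obtain an example in that class, replace $\chi(E_0-E)$ by $(E_0-E)_+^{5/4}$. The proof is unchanged, and $f$ is then $C^1$.

## 6. Further questions

Theorems 1 and 2 determine exactly which bounds on $2m/r$, and which bounds on the central redshift, imply Jeans' theorem. Theorem 3 shows that isotropy cannot replace such a bound as a condition for the single-well structure.

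The function $\Phi$ in Theorem 3 is not monotone, since it has a peak close to a single energy. The theorem therefore does not cover the King models or the polytropes with $k\ge0$, and the stability results of [6] concern distribution functions which decrease with energy. That case is not settled here.

**Problem** Does every isotropic solution with non-increasing $\Phi$ have the single-well structure, however large its central redshift?

Nothing has been proved here about the stability of the solutions in Theorem 2, which consist mainly of thin shells.

**Problem** Determine the infimum of $\sup 2m/r$ over linearly stable solutions with a regular centre for which Jeans' theorem fails.
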